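\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\tM}{\widetilde M}
\newcommand{\oR}{\overline R}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\vol}{\mathrm{vol}}
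\newcommand{\Eu}{\mathrm{Eu}}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irrep}{Irrep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Poisson-de Rham homology of the nilpotent cone via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bellamy and Schedler which identifies the bigraded Poisson-de Rham homology of the nilpotent cone and establishes Lusztig's formula for it. The original proof quotes Hotta and Kashiwara's description of the Harish-Chandra $\cD$-module. We obtain that description as well, by applying Cramer's rule to a single map of vector bundles on the Grothendieck--Springer resolution. No use is made of Harish-Chandra's results on invariant eigendistributions, radial parts, the Levasseur--Stafford theorem, the commuting variety, or the Fourier transform. The canonical filtrations on the cohomology of the flag variety follow at once.
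\end{abstract}

\maketitle

\section{Introduction}

Fix a complex semisimple Lie algebra $\mfg$, with abstract Cartan algebra $\mfh$, Weyl group $W$, and flag variety $\cB$ of dimension $N$. Write $\cN\subseteq\mfg^*$ for the nilpotent cone and $\rho:T^*\cB\to\cN$ for its Springer resolution. Put
\[
R=\Sym\mfh,\qquad A=R^W\cong(\Sym\mfg)^{\mfg},\qquad \oR=R/A_+R .
\]
These algebras are graded by \emph{weight}, with $\mfh$ and $\mfg$ in weight two. We normalize the Springer action so that $H^*(T^*\cB)=H^*(\cB)$ is isomorphic to $\oR$ as a graded $W$-module, and denote the sign representation, in weight zero, by $\sigma$.

Etingof and Schedler \cite{ES1} attach to the Poisson variety $\cN$ a $\cD$-module $M(\cN)$, whose direct image to a point is the Poisson-de Rham homology $\HP^{DR}_*(\cN)$; the definitions are recalled in \S\ref{ss:def}. They computed its dimensions in \cite{ES2}. Dilations give it a weight grading as well, and a formula proposed by Lusztig \cite[Conjecture 8.1]{PS} describes the resulting Hilbert series:
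\begin{equation}\label{e:lusztig}
h(\HP^{DR}_*(\cN);x,y)=\sum_{\chi\in\Irrep(W)}K_{\mfg,\chi}(x^2)\,K_{\mfg,\chi}(y^{-2}).
\end{equation}
Here $x$ records homological degree, $y$ records weight, and $K_{\mfg,\chi}(t)=\sum_j t^j\dim\Hom_W(\chi,H^{2N-2j}(\cB))$ is the generalized Kostka polynomial. Our purpose is to give a simpler proof of the following refinement of \eqref{e:lusztig}, which is the main theorem of \cite{BS}.

\begin{theorem}[Bellamy and Schedler]\label{t:main}
For every $i$, one has a canonical weight-preserving isomorphism
\[
\HP_i^{DR}(\cN)\cong\Hom_W\bigl(\oR\otimes\sigma,\,H^{2N-i}(T^*\cB)\bigr),
\]
where the cohomology of $T^*\cB$ is placed in weight zero.
\end{theorem}

The argument works before taking the direct image to a point. It therefore also proves the result of \cite{HK} from which Theorem \ref{t:main} was first deduced, in the form stated in \cite[\S4.2]{BS}.

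\begin{theorem}[Hotta and Kashiwara]\label{t:hk}
As weakly $\bC^\times$-equivariant $\cD$-modules, $M(\cN)$ and $\Hom_W(\oR\otimes\sigma,\rho_*\Omega_{T^*\cB})$ are canonically isomorphic.
\end{theorem}

We also recover the following two results of \cite{BS}. For $\chi\in\Irrep(W)$, set $V_\chi^*=\Hom_W(\oR\otimes\sigma,\chi)$, and let $\IC(\cO_\chi,L_\chi)=\Hom_W(\chi,\rho_*\Omega_{T^*\cB})$ be the $\cD$-module assigned to $\chi$ by the Springer correspondence.

\begin{corollary}\label{c:lusztig}
The space $V_\chi^*$ has Hilbert series $K_{\mfg,\chi}(y^{-2})$, and $M(\cN)\cong\bigoplus_\chi V_\chi^*\otimes\IC(\cO_\chi,L_\chi)$ as weakly equivariant $\cD$-modules. Formula \eqref{e:lusztig} holds.
\end{corollary}

\begin{corollary}\label{c:filt}
Each $\lambda\in\mfh^*_\reg$ determines a filtration $\cF_\lambda$ on every finite-dimensional $W$-module $V$, with $\cF_{w\lambda}=w\cF_\lambda$. The associated graded space is canonically $V_\chi^*$ when $V=\chi$, and $\HP_i^{DR}(\cN)$ when $V=H^{2N-i}(T^*\cB)$.
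\end{corollary}

In \cite{BS}, all the difficulty of Theorem \ref{t:main} lies in the citation of Theorem \ref{t:hk}. Hotta and Kashiwara prove the latter by studying the Fourier transform of $M(\cN)$. They use Harish-Chandra's theorem that this transform has no nonzero quotient supported on the discriminant (\cite{HC}, \cite[Theorem 6.7.2]{HK}); for a later proof of that theorem by $b$-functions, see \cite{GL}. A second route, sketched in \cite[\S6.1]{BS}, follows Wallach \cite{Wa} and Levasseur and Stafford \cite{LS1,LS2}. It needs the semisimplicity of $M(\cN)$, together with the theorem that radial parts identify the quantum Hamiltonian reduction of $\cD(\mfg^*)$ with $\cD(\mfh^*)^W$. These ring-theoretic methods are extended to polar representations in \cite{BNS}.

Closest to our approach are \cite[Theorem 4.2]{HK} and its group version, due to Ginzburg \cite{Gi}. They use the irreducibility of the commuting variety to give a presentation of the direct image $S$, on $\mfg^*\times\mfh^*$, of the canonical sheaf of the Grothendieck--Springer resolution. Combined with the Levasseur--Stafford theorem, this identifies $\tM=\ad(\mfg)\cD(\mfg^*)\backslash\cD(\mfg^*)$ with $S^W$; compare \cite[\S\S4.4--4.5]{BS} and \cite[\S3]{Gi}.

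We prove $\tM\cong S^W$ directly. The module $R\otimes_A\tM$ is the top cohomology of a Chevalley--Eilenberg complex, and $S$ is the top cohomology of a de Rham complex. The two complexes are related by the exterior powers of a square matrix whose determinant is $\delta$, the product of the positive coroots. Cramer's rule gives a map in the opposite direction, and both composites are multiplication by $\delta$. Since the anti-invariants in $R$ are exactly $\delta A$, this forces $\tM\cong S^W$. Beyond classical invariant theory and the formalism of direct images, we need only the standard geometry of the resolution listed in \S\ref{ss:gs}.

\begin{remark}
The four results above are known; our contribution is the proof, and specifically the construction in Proposition \ref{p:cramer}, which we have not seen elsewhere. Mapping to $S$ by means of an invariant volume form is an idea of Hotta and Kashiwara, and our determinant is a variant of the Jacobian in \cite[(4.1.4)]{HK} and in Weyl's integration formula. Viewing $\tM$ as a family over $\mfh^*/W$, and the description of $\cF_\lambda$ in \S\ref{ss:filt}, are taken from \cite{BS}.
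\end{remark}

Section \ref{s:rec} fixes notation and recalls the construction of the Springer action. Section \ref{s:cramer} contains the comparison of the two complexes. The statements above are deduced in Section \ref{s:proofs}.

\section{Recollections on $\cD$-modules and Springer theory}\label{s:rec}

\subsection{The $\cD$-module $M(\cN)$}\label{ss:def}
Write $\cO=\cO(\mfg^*)=\Sym\mfg$ and $\cD=\cD(\mfg^*)$. We regard $\cD$-modules on $\cN$ as right $\cD$-modules supported on $\cN$. A weakly equivariant structure for the square of the dilation action is then a weight grading. For $x\in\mfg$, let $\ad(x)\in\cD$ be the derivation $\{x,-\}$ of $\cO$.

By definition, $M(\cN)$ is the quotient of $\cD$ by the right ideal generated by the ideal of $\cN$ and the Hamiltonian vector fields. The ideal of $\cN$ is $A_+\cO$ by \cite{Ko}. In a basis $(x_j)$ of $\mfg$, the Hamiltonian vector field of $u\in\cO$ equals $\sum_j\ad(x_j)\circ(\partial_ju)$, because $\sum_{j,k}[x_j,x_k]\,\partial_j\partial_ku=0$. Hence, in terms of the graded $(A,\cD)$-bimodule $\tM=\ad(\mfg)\cD\backslash\cD$,
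\begin{equation}\label{e:def}
M(\cN)=\tM/A_+\tM,\qquad \HP_i^{DR}(\cN)=\Tor_i^{\cD}(M(\cN),\cO).
\end{equation}

Let $\delta\in R$ be the product of the positive coroots. The $\sigma$-isotypic part of $R$ is $\delta A$. The top weight space of $\oR$ is $\oR_{2N}=\bC\delta$, and multiplication into it is a perfect pairing. This gives an isomorphism of $W$-modules
\begin{equation}\label{e:pd}
\oR\cong(\oR\otimes\sigma)^*,\qquad\text{lowering weights by }2N.
\end{equation}

\subsection{The Grothendieck--Springer resolution}\label{ss:gs}
Let $G$ be the simply-connected group of $\mfg$, and $B=TU$ a Borel subgroup with Lie algebra $\mfb=\mfh\oplus\mfn$. Put $r=\dim\mfh$ and $n=\dim\mfg=2N+r$. Consider
\[
X=G\times_B\mfn^\perp,\qquad \nu:X\to\mfg^*,\ [g,\phi]\mapsto g\phi,\qquad \theta:X\to\mfh^*,\ [g,\phi]\mapsto\phi|_{\mfb/\mfn}.
\]
The map $X\to\cB\times\mfh^*$ is a bundle of affine spaces. In particular $\theta$ is smooth. Its zero fiber is $T^*\cB$, on which $\nu$ restricts to $\rho$. We use the following standard facts; see \cite{CG} for the underlying geometry.

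\begin{enumerate}
\item[(a)] The open set $X_\reg=\{\delta\neq0\}$ is the affine variety $G/T\times\mfh^*_\reg$. The group $W$ acts on it diagonally, by right translation on the first factor, and $\nu$ is invariant. The induced action on $H^*(G/T)=H^*(\cB)$ is the one fixed in the introduction.

\item[(b)] The fibers of $\theta$ are the twisted cotangent bundles of $\cB$. They carry a relative symplectic form, which on $X_\reg$ is the pullback under $\nu$ of the Kirillov--Kostant forms. Its top power $\omega$ therefore trivializes $\Omega^{2N}_{X/\mfh^*}$, is $G$-invariant, has weight $2N$, and is $W$-invariant on $X_\reg$.

\item[(c)] One has $H^0(X,\cO_X)=R\otimes_A\cO$ and $H^j(X,\cO_X)=0$ for $j>0$. Indeed, $f=(\nu,\theta)$ is a resolution of $\mfg^*\times_{\mfh^*/W}\mfh^*$, which by \cite{Ko} is a complete intersection, smooth in codimension one, and so normal. As $X$ has trivial canonical bundle, Grauert--Riemenschneider vanishing applies.

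\item[(d)] The resolution $f$ is small and $\rho$ is semismall \cite{Lu,BM}. Thus the $\cD$-module direct images $f_*\Omega_X$ on $\mfg^*\times\mfh^*$ and $\rho_*\Omega_{T^*\cB}$ on $\mfg^*$ are concentrated in degree zero, and the first is simple \cite[\S8.2]{HTT}.
\end{enumerate}

\subsection{The Springer action}
Let $\cL=\cO_X\otimes_\cO\cD$ be the transfer bimodule of $\nu$. It is a left $\cD_X$-module and a right $\cD$-module, and it is free over $\cO_X$. Form its relative de Rham complex, placed in degrees $-2N,\dots,0$, and the zeroth hypercohomology:
\[
\cK=\Omega^\bullet_{X/\mfh^*}\otimes_{\cO_X}\cL,\qquad S=\bH^0(X,\cK),\qquad S_0=S/R_+S.
\]
The differential is $R$-linear, so $S$ is a graded $(R,\cD)$-bimodule. The next lemma is the usual construction of the Springer action, written with this complex.

\begin{lemma}\label{l:springer}
\begin{enumerate}
\item[(i)] $\bH^j(X,\cK)=0$ for $j\ne0$, and $S$ embeds as a $W$-stable subspace of $S[\delta^{-1}]=\bH^0(X_\reg,\cK)$.
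\item[(ii)] $S_0=\rho_*\Omega_{T^*\cB}$, and $\Tor_j^R(\bC,S)=0$ for $j>0$.
\item[(iii)] $\Tor_i^\cD(S_0,\cO)=H^{2N-i}(T^*\cB)$ as a $W$-module, in weight zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\lambda_1,\dots,\lambda_r$ be linear coordinates on $\mfh^*$. The direct image $f_*\Omega_X$ is computed by the absolute de Rham complex of $\cL[\partial_{\lambda_1},\dots,\partial_{\lambda_r}]$, with differential $d_\cL+\sum_j d\lambda_j\,\partial_{\lambda_j}$. As $\theta$ is smooth, the second summand is a Koszul differential, and wedging with $d\lambda_1\wedge\dots\wedge d\lambda_r$ is a quasi-isomorphism from $\cK$ to this complex. By (d), the vanishing follows, and $S$ is a simple $\cD(\mfg^*\times\mfh^*)$-module. It is not supported on $\delta=0$, so it embeds in $S[\delta^{-1}]$ as the unique simple submodule. The action of $W$ given by (a) permutes submodules, and therefore preserves $S$. Note that this action is $\cD$-linear, $R$-semilinear, and preserves weights.

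(ii) Let $C$ be the \v Cech complex of $\cK$ for a finite cover by dilation-stable affine open sets. It is bounded, its terms are flat over $R$, and its only cohomology is $S$. So $\bC\otimes_R^LS=\bC\otimes_RC$. The latter complex computes $\rho_*\Omega_{T^*\cB}$, which lies in degree zero by (d).

(iii) The terms of $C$ and of $\bC\otimes_RC$ have the form $F\otimes_\cO\cD$, and so are acyclic for $-\otimes_\cD\cO$. Applying this functor leaves the \v Cech--de Rham complexes of $X/\mfh^*$ and of $T^*\cB$. Thus $\Tor_i^\cD(S,\cO)\to\Tor_i^\cD(S_0,\cO)$ is the evaluation at zero
\[
R\otimes H^{2N-i}(\cB)\longrightarrow H^{2N-i}(\cB),
\]
with cohomology in weight zero. The action of $W$ on the source can be read off after inverting $\delta$, where it is diagonal by (a). This determines the action on the target.
\end{proof}

\section{Cramer's rule and the structure of $\tM$}\label{s:cramer}

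\subsection{Comparison of two complexes}
A global section of the last term of $\cK$ has a class in $S$, which we denote by square brackets.

\begin{proposition}\label{p:cramer}
There are maps of $(R,\cD)$-bimodules
\[
\alpha:R\otimes_A\tM\to S,\qquad \beta:S\to R\otimes_A\tM,
\]
such that $\alpha(p\otimes P)=[p\,\omega\otimes P]$ for $p\in R$ and $P\in\cD$, and both $\alpha\beta$ and $\beta\alpha$ are multiplication by $\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: a complex for $R\otimes_A\tM$.} The action of $G$ on $X$ makes the left $\cD_X$-module $\cL$ a $\mfg$-module. Let $\cC=\Lambda^\bullet\mfg^*\otimes\cL$ be its Chevalley--Eilenberg complex, placed in degrees $-n,\dots,0$. By (c), $\cL$ has no higher cohomology and its global sections are $R\otimes_A\cD$. On these, $x\in\mfg$ acts through left multiplication by $\ad(x)$ on $\cD$. Since $\mfg$ is unimodular, a generator $\vol\in\Lambda^n\mfg^*$ identifies top Lie algebra cohomology with coinvariants. Hence
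\[
\bH^0(X,\cC)=R\otimes_A\tM.
\]

\emph{Step 2: a complex of the same size for $S$.} Consider the $G$-equivariant principal $T$-bundle $q:Y=G\times_U\mfn^\perp\to X$. The fibers of $Y\to\mfh^*$ have dimension $n$, so $\cE=(q_*\Omega^1_{Y/\mfh^*})^T$ is a vector bundle of rank $n$ on $X$. Let
\[
\cK'=\Lambda^\bullet\cE\otimes_{\cO_X}\cL
\]
be the $T$-invariant part of the relative de Rham complex of $q^*\cL$, again in degrees $-n,\dots,0$. In a local trivialization of $q$, the bundle $\cE$ is obtained from $\Omega^1_{X/\mfh^*}$ by adjoining the closed forms $\tau_j=dt_j/t_j$, where $t_1,\dots,t_r$ is a basis of characters of $T$. A change of trivialization alters the $\tau_j$ by forms on $X$. So the terms containing at most $k$ of the $\tau_j$ form a globally defined subcomplex $F_k\subseteq\cK'$, and
\[
F_k/F_{k-1}\cong\Lambda^k\mfh^*\otimes\cK[r-k]\qquad(0\le k\le r).
\]
By Lemma \ref{l:springer}(i), $F_{r-1}$ has hypercohomology only in negative degrees. Taking the coefficient of $\tau=\tau_1\wedge\dots\wedge\tau_r$ thus identifies
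\[
\bH^0(X,\cK')=\bH^0(X,\cK)=S.
\]

\emph{Step 3: the determinant.} The vector fields on $Y$ given by $\mfg$ are $T$-invariant and tangent to the fibers over $\mfh^*$. Evaluating one-forms on them gives a map of bundles of rank $n$,
\[
a:\cE\longrightarrow\mfg^*\otimes\cO_X .
\]
Cartan's formula for the exterior derivative says that $b=\Lambda^\bullet a\otimes1:\cK'\to\cC$ is a map of complexes.

With respect to the generators $\omega\wedge\tau$ and $\vol$, the determinant of $a$ is a $G$-invariant function on $X$. We compute it at the points $[1,\phi]$, $\phi\in\mfn^\perp$. The relative tangent space of $Y$ at such a point is an extension of $\mfg/\mfn$ by $\mfb^\perp$. The action map from $\mfg$ to this space induces, up to sign, the identity of $\mfg/\mfn$ and the map
\[
\mfn\to\mfb^\perp,\qquad x\mapsto\ad^*(x)\phi .
\]
Under the Killing form, $\phi$ becomes an element of $\mfb$, and this map becomes the endomorphism $x\mapsto[x,\phi]$ of $\mfn$. It is triangular, and its diagonal entries are, up to sign, the values of the positive roots on $\phi$. So $\det a$ is a nonzero constant multiple of $\delta$. Rescale $\vol$ so that $\det a=\delta$.

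\emph{Step 4: Cramer's rule.} On $X_\reg$ the map $b$ is invertible. As both differentials are $R$-linear,
\[
b'=\delta\,b^{-1}
\]
is a map of complexes there. By Laplace expansion, the entries of $\det(a)\,(\Lambda^ka)^{-1}$ in local frames are, up to sign, the minors of $a$ of size $n-k$. Therefore $b'$ extends to all of $X$. The extension $b':\cC\to\cK'$ commutes with the differentials and satisfies $bb'=\delta$ and $b'b=\delta$, because the terms of both complexes have no $\delta$-torsion. In the last degree it sends $\vol\otimes\ell$ to $(\omega\wedge\tau)\otimes\ell$. The maps $\alpha=\bH^0(b')$ and $\beta=\bH^0(b)$ have the required properties.
\end{proof}

\subsection{Passing to invariants}

\begin{proposition}\label{p:inv}
The map $\iota:\tM\to S$, $P\mapsto[\omega\otimes P]$, is an isomorphism of $(A,\cD)$-bimodules onto $S^W$. It raises weights by $2N$.
\end{proposition}

\begin{proof}
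Let $W$ act on $R\otimes_A\tM$ through $R$. By (b), $\alpha$ is $W$-equivariant and raises weights by $2N$. In particular $\iota(m)=\alpha(1\otimes m)$ is invariant. The $\sigma$-isotypic part of $R\otimes_A\tM$ is $\delta A\otimes_A\tM$, and $m\mapsto\delta\otimes m$ is a bijection from $\tM$ onto it.

If $\iota(m)=0$, then $\delta\otimes m=\beta\alpha(1\otimes m)=0$, so $m=0$. Given $s\in S^W$, let $\delta\otimes m$ be the $\sigma$-isotypic component of $\beta(s)$. Taking $\sigma$-isotypic components in $\delta s=\alpha\beta(s)$ gives $\delta s=\alpha(\delta\otimes m)=\delta\,\iota(m)$. By Lemma \ref{l:springer}(i), we can cancel $\delta$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:hk}}
Taking $W$-invariants is exact, so \eqref{e:def} and Proposition \ref{p:inv} give an isomorphism
\begin{equation}\label{e:fiber}
M(\cN)\cong(\oR\otimes_RS)^W,\qquad\text{raising weights by }2N.
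\end{equation}
By Lemma \ref{l:springer}(ii), the functor $-\otimes_RS$ is exact on finite-dimensional graded $R$-modules. The ideals $\oR_{\ge k}$ therefore induce a finite filtration of $\oR\otimes_RS$ by $W$-stable graded $\cD$-submodules, with successive quotients $\oR_k\otimes S_0$.

The Euler vector field $\Eu\in\cD$ splits this filtration. On any graded right $\cD$-module, define
\[
\epsilon(m)=|m|\,m+2\,m\cdot\Eu,\qquad m\text{ homogeneous of weight }|m|.
\]
This is the usual obstruction to strong equivariance. It commutes with all weight-preserving $\cD$-linear maps, and it is itself $\cD$-linear because $[2\Eu,P]=|P|\,P$. On the de Rham complex of $\cL|_{T^*\cB}$, which computes $S_0$, it sends $\eta\otimes P$ to $|\eta|\,\eta\otimes P+\eta\otimes2\Eu\,P$. This is the Lie derivative along twice the Euler field of $T^*\cB$, which is null-homotopic. Thus $\epsilon$ vanishes on $S_0$, and acts on $\oR_k\otimes S_0$ by the scalar $k$. These scalars are distinct, so the eigenspaces of $\epsilon$ give a $W$-equivariant isomorphism of graded $\cD$-modules
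\[
\oR\otimes_RS\cong\oR\otimes S_0 .
\]
Combining this with \eqref{e:fiber} and \eqref{e:pd}, whose weight shifts cancel, we obtain
\[
M(\cN)\cong\Hom_W(\oR\otimes\sigma,S_0)=\Hom_W(\oR\otimes\sigma,\rho_*\Omega_{T^*\cB}).
\]
The isomorphism is built from $\omega$, $\Eu$ and $\delta$, and so is canonical. The choices in the proof of Proposition \ref{p:cramer} served only to show that it is bijective.\qed

\subsection{Proof of Theorem \ref{t:main}}
Apply $\Tor_i^\cD(-,\cO)$ to Theorem \ref{t:hk}. This functor commutes with $\Hom_W(\oR\otimes\sigma,-)$, since $W$ is finite and $\oR$ is finite-dimensional. By \eqref{e:def} and Lemma \ref{l:springer}(iii), the result is
\[
\HP_i^{DR}(\cN)\cong\Hom_W\bigl(\oR\otimes\sigma,H^{2N-i}(T^*\cB)\bigr),
\]
compatibly with weights.\qed

\subsection{Proof of Corollary \ref{c:lusztig}}
By \eqref{e:pd}, the weight $-2j$ part of $V_\chi^*$ is $(\oR_{2N-2j}\otimes\chi)^W$. Representations of $W$ are self-dual, so its dimension is the multiplicity of $\chi$ in $H^{2N-2j}(\cB)$. Hence $V_\chi^*$ has Hilbert series $K_{\mfg,\chi}(y^{-2})$. Decomposing $\rho_*\Omega_{T^*\cB}$ into isotypic components in Theorem \ref{t:hk} gives the formula for $M(\cN)$. Doing the same in Theorem \ref{t:main} gives
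\[
\HP^{DR}_*(\cN)\cong\bigoplus_\chi V_\chi^*\otimes\Hom_W(\chi,H^{2N-*}(\cB)).
\]
The second factor has Hilbert series $K_{\mfg,\chi}(x^2)$, which proves \eqref{e:lusztig}.\qed

\subsection{Proof of Corollary \ref{c:filt}}\label{ss:filt}
View $E=(R\otimes V)^W$ as the space of equivariant polynomial maps $\mfh^*\to V$, and define
\[
\cF_\lambda^kV=\{u(\lambda)\mid u\in E_{\le k+2N}\}.
\]
The identity $u(w\lambda)=w\,u(\lambda)$ gives $\cF_{w\lambda}=w\cF_\lambda$. By Chevalley's theorem, $E$ is a graded free $A$-module of rank $\dim V$. Evaluation at $\lambda$ is surjective because the orbit $W\lambda$ is free, so it takes a homogeneous $A$-basis of $E$ to a basis of $V$. It therefore induces an isomorphism from $E/A_+E=(\oR\otimes V)^W$ to $\gr V$, lowering weights by $2N$. By \eqref{e:pd}, $\gr V\cong\Hom_W(\oR\otimes\sigma,V)$ as graded spaces. For $V=\chi$ this is $V_\chi^*$, and for $V=H^{2N-i}(T^*\cB)$ it is $\HP_i^{DR}(\cN)$ by Theorem \ref{t:main}.\qed

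\begin{thebibliography}{BNS}

\bibitem[BM]{BM} W.~Borho and R.~MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292} (1981), 707--710.

\bibitem[BNS]{BNS} G.~Bellamy, T.~Nevins, and J.~T. Stafford, \emph{Invariant holonomic systems on symmetric spaces and other polar representations}, arXiv:2109.11387.

\bibitem[BS]{BS} G.~Bellamy and T.~Schedler, \emph{Filtrations on Springer fiber cohomology and Kostka polynomials}, Lett. Math. Phys. \textbf{108} (2018), 679--698; arXiv:1509.02520.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, Boston, 1997.

\bibitem[ES1]{ES1} P.~Etingof and T.~Schedler, \emph{Poisson traces and $D$-modules on Poisson varieties}, with an appendix by I.~Losev, Geom. Funct. Anal. \textbf{20} (2010), 958--987.

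\bibitem[ES2]{ES2} P.~Etingof and T.~Schedler, \emph{Traces on finite $\mathcal W$-algebras}, Transform. Groups \textbf{15} (2010), 843--850.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Parabolic induction and the Harish-Chandra $\mathcal D$-module}, Represent. Theory \textbf{26} (2022), 388--401; arXiv:2103.13594.

\bibitem[GL]{GL} E.~Galina and Y.~Laurent, \emph{$\mathcal D$-modules and characters of semisimple Lie groups}, Duke Math. J. \textbf{123} (2004), 265--309.

\bibitem[HC]{HC} Harish-Chandra, \emph{Invariant eigendistributions on a semisimple Lie algebra}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{27} (1965), 5--54.

\bibitem[HK]{HK} R.~Hotta and M.~Kashiwara, \emph{The invariant holonomic system on a semisimple Lie algebra}, Invent. Math. \textbf{75} (1984), 327--358.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math., vol. 236, Birkh\"auser, Boston, 2008.

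\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[LS1]{LS1} T.~Levasseur and J.~T. Stafford, \emph{The kernel of an homomorphism of Harish-Chandra}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{29} (1996), 385--397.

\bibitem[LS2]{LS2} T.~Levasseur and J.~T. Stafford, \emph{Semi-simplicity of invariant holonomic systems on a reductive Lie algebra}, Amer. J. Math. \textbf{119} (1997), 1095--1117.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. \textbf{42} (1981), 169--178.

\bibitem[PS]{PS} N.~Proudfoot and T.~Schedler, \emph{Poisson--de Rham homology of hypertoric varieties and nilpotent cones}, Selecta Math. (N.S.) \textbf{23} (2017), 179--202; arXiv:1405.0743.

\bibitem[Wa]{Wa} N.~R. Wallach, \emph{Invariant differential operators on a reductive Lie algebra and Weyl group representations}, J. Amer. Math. Soc. \textbf{6} (1993), 779--816.

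\end{thebibliography}
\end{document}
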